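\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\di}{\diamondsuit}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Pa}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bn}{{\boldsymbol\nu}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[$X=K$ for arbitrary shapes]{Fusion products of arbitrary shapes, type $A$ multiplicities and parabolic Lusztig $q$-analogues}
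\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $X=K$ theorem of Lecouvey, Okado and Shimozono expresses the large rank one-dimensional sums of nonexceptional affine types through those of type $A$. Its tensor factors are indexed by rectangles. We prove the same decomposition, in every nonexceptional type, for factors indexed by arbitrary partitions, the energy being replaced by the fusion grading. For two of the three kinds of affine types, and for factors ordered by column length, we also remove the large rank hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kostka polynomial can be read in two ways. It is a $q$-analogue of a weight multiplicity, defined by an alternating sum of $q$-partition functions. By Nakayashiki and Yamada \cite{NY} it is also a one-dimensional sum, that is, a multiplicity in a tensor product of Kirillov--Reshetikhin (KR) crystals graded by energy.

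Lecouvey, Okado and Shimozono carried this over to the other nonexceptional affine types, proving a conjecture of \cite{SZ}. Each such type has a \emph{kind} $\di\in\{(1),(2),(1,1)\}$. Let $\Pa^\di$ be the set of partitions tiled by $\di$, and let $R$ be a sequence of rectangles with $|R|$ cells and at most $n-2$ rows in total, where $n$ is the rank. Then \cite[Theorem 10.1]{LOS} states that
\begin{equation}\label{E:LOS}
\overline X^\di_{\la,R}(q)=q^{\frac{|R|-|\la|}{|\di|}}\sum_{\kappa}\sum_{\delta\in\Pa^\di}c^\kappa_{\la\delta}\,\overline X^\varnothing_{\kappa,R}\bigl(q^{2/|\di|}\bigr),
\end{equation}
where $\overline X^\varnothing$ is the one-dimensional sum of type $A$. It follows that these sums are stable parabolic Lusztig $q$-analogues. Such $q$-analogues exist for all sequences of partitions \cite{Lec,SZ}, but KR crystals are indexed by rectangles only. The aim of this paper is to remove the restriction to rectangles.

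\bigskip

We now describe the results. We work with the current algebra $\fa$ of the affine type, which contains $\gl_n[t]$. To a partition $\nu$ and a point $z$ we attach an $\fa$-module $W(\nu,z)$. For twisted type $A$ it is an evaluation module. For untwisted types it is the graded limit of a minimal affinization \cite{CG,Na,Sam}, placed at $z$. For a sequence $\bn=(\nu^{(1)},\dots,\nu^{(p)})$, the tensor product of the $W(\nu^{(k)},z_k)$ carries the fusion filtration of Feigin and Loktev \cite{FL}. This defines graded multiplicities $X^\di_{\la,\bn}(q)$.

Our key result, Theorem \ref{T:dec}, is that \eqref{E:LOS} holds for these polynomials. It covers every nonexceptional type and \emph{every} sequence of partitions with at most $n-2$ rows in total. It also identifies the fusion product as the largest finite-dimensional $\fa$-module generated by the fusion product of type $A$.

For rectangles the $W(\nu,z)$ are the KR modules of \cite{CM}. The graded multiplicities of their fusion products are fermionic sums, by \cite{AK,DK} for untwisted types and \cite{Lin} for $A^{(2)}_{2n-1}$ and $D^{(2)}_{n+1}$. Fermionic sums are one-dimensional sums by \cite{OSS}. So, for each of the three kinds, \eqref{E:LOS} is the rectangular case of Theorem \ref{T:dec}. Our proofs use neither these identifications nor \eqref{E:LOS}.

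Theorem \ref{T:XK} treats small rank, for the kinds $(1,1)$ and $(2)$. Suppose the $\nu^{(k)}$ are obtained by cutting one partition between its columns. Then it suffices that \emph{each} factor have at most $n-2$ rows ($n-3$ in type $D_n^{(1)}$), however many factors there are. The multiplicities are parabolic Lusztig $q$-analogues of a Howe dual group, now summed over its whole Weyl group, or their variants for a symmetric pair. The closest earlier results concern factors that are single columns: Choi, Kim and Lee \cite{CKL}, and Gerber, Ion, Lecouvey and Lenart \cite{GILL}. The latter work in every rank, for the types other than $B_n^{(1)}$ and $D_n^{(1)}$.

Theorem \ref{T:dec} is proved by bounding the fusion product from above and counting dimensions, a strategy familiar from the rectangular case \cite{AK}. The type $A$ part of a module plays the role that $\mathrm{tops}(\max(B))$ has in \cite{LOS}. Theorem \ref{T:XK} uses a classical version of the Drinfeld functor (compare \cite{KN}) and a vanishing theorem proved in the appendix. The model for that theorem is Broer's work \cite{Br}. In type $A$, positivity is due to Blasiak, Morse and Pun \cite{BMP}, and vanishing to Kato \cite{Ka}; see also \cite{Gr}. The minors in the appendix are suggested by the Frobenius splitting of Mehta and van der Kallen \cite{MK}.

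We do not construct crystals for nonrectangular factors. In small rank we do not treat the kind $(1)$, spin nodes, or unordered sequences.

\section{Classical character formulae}

We write $\kappa'$ for the conjugate of a partition $\kappa$, $\ell(\kappa)$ for its length, $S_\kappa$ for the Schur functor and $c^\kappa_{\la\delta}$ for the Littlewood--Richardson coefficient. For a vector space $U$, Littlewood's identities \cite[I.5]{Mac} say that
\begin{equation}\label{E:Lit}
\bigoplus_{\delta\in\Pa^\di}S_\delta U\cong
\Sym(\Lambda^2U),\quad \Sym(S^2U),\quad \Sym(U\oplus\Lambda^2U)
\end{equation}
for $\di=(1,1),(2),(1)$ respectively.

Let $\fg_0$ be of type $B_n$, $C_n$ or $D_n$, with irreducible modules $V(\la)$. For $\ell(\kappa)\le n-2$ put
\[
\chi^\di_\kappa(q)=\sum_\la\sum_{\delta\in\Pa^\di}q^{|\delta|/|\di|}\,c^\kappa_{\la\delta}\,\ch V(\la).
\]
By Littlewood's restriction rules \cite{KT}, $\chi^\di_\kappa(1)$ is the character of $S_\kappa\C^N$ restricted to
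\begin{equation}\label{E:res}
\mathfrak{sp}_{2n}\subset\gl_{2n},\qquad \mathfrak{so}_N\subset\gl_N,\qquad \mathfrak{sp}_{2n}\subset\gl_{2n+1}
\end{equation}
for $\di=(1,1),(2),(1)$ respectively.

\begin{lemma}\label{L:mult}
If $\sum_k\ell(\nu^{(k)})\le n-2$, then $\prod_k\chi^\di_{\nu^{(k)}}(1)=\sum_\kappa c^\kappa_{\nu^{(1)},\dots,\nu^{(p)}}\chi^\di_\kappa(1)$.
\end{lemma}

\begin{proof}
This is clear for the pairs $(\fg_0,\di)$ in \eqref{E:res}. When $\ell(\la)+\ell(\mu)\le n-2$, the decomposition of $V(\la)\otimes V(\mu)$ involves only partitions of length at most $\ell(\la)+\ell(\mu)$, and it is the same in types $B_n$, $C_n$ and $D_n$ \cite{KT}. The other pairs follow.
\end{proof}

\section{Current algebra generalities}

\subsection{A uniform realization}
Let $E=E_+\oplus E_0\oplus E_-$, where $E_\pm$ has basis $e_{\pm1},\dots,e_{\pm n}$, and put $N=\dim E$. Fix signs $\tau,\epsilon$. Let $J(t)$ be the Gram matrix with $J(e_i,e_{-i})=1$ and $J(e_{-i},e_i)=\epsilon$, equal to $J_0$ on $E_0$, and zero elsewhere. The data are as follows; a dash means $E_0=0$.
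\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
&B_n^{(1)}&D_n^{(1)}&A_{2n-1}^{(2)}&C_n^{(1)}&A_{2n-1}^{(2)\dagger}&A_{2n}^{(2)\dagger}&D_{n+1}^{(2)}&A_{2n}^{(2)}\\\hline\hline
\tau&1&1&-1&1&-1&-1&1&-1\\\hline
\epsilon&1&1&-1&-1&1&1&1&-1\\\hline
J_0&(1)&-&-&-&-&(1)&\mathrm{diag}(1,t)&(t)\\\hline
\fg_0&B_n&D_n&C_n&C_n&D_n&B_n&B_n&C_n\\\hline
\di&(1,1)&(1,1)&(1,1)&(2)&(2)&(2)&(1)&(1)\\\hline
\end{array}
\]
The dagger indicates the reversed labeling of the Dynkin diagram. The \emph{current algebra} $\fa\subset\gl(E)[t]$ is the span of the matrices
\[
\langle u,w;h\rangle=\bigl(h(t)\,uw^T-\epsilon\, h(\tau t)\,wu^T\bigr)J(t)\qquad(u,w\in E,\ h\in\C[t]).
\]
It consists of the solutions of $a(\tau t)^TJ(t)+J(t)a(t)=0$. Up to a central summand it is the nonnegative part of the loop algebra of the given type.

Put $d=2/|\di|$. The basis vector of $E_0$ of norm $t$, if there is one, has degree $1$, and the other basis vectors have degree $0$. We grade $\fa$ by
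\[
\deg\langle u,w;t^k\rangle=dk+\deg u+\deg w.
\]
The part of degree zero is $\fg_0$.

There is a second grading, by \emph{level}, in which $E_\pm$ has level $\pm1$ and $E_0$ has level $0$. Thus $\fa=\fa^-\oplus\fq$, where $\fa^-$ is the part of negative level and $\fq$ that of nonnegative level. Restriction to $E_+$ is a surjection $\fq\to\gl_n[t]$. It is split by letting $b(t)$ act on $E_-$ by $-b(\tau t)^T$ and on $E_0$ by zero. Let $E_{ji}\in\gl_n$ be the matrix unit sending $e_i$ to $e_j$. If $g\in\C[t]$ and $w\in E_0\oplus E_-$ has no $e_{-j}$ component, then
\begin{equation}\label{E:br}
\begin{split}
[E_{ji}g,\langle e_{-j},w;h\rangle]&=-\langle e_{-i},w;g(\tau t)h\rangle,\\
[E_{ji}g,\langle w,e_{-j};h\rangle]&=-\langle w,e_{-i};g(t)h\rangle.
\end{split}
\end{equation}

\subsection{Fusion filtrations}
If a module $F$ over a graded Lie algebra $\fa$ is generated by a vector $v$, we filter it by $F_{\le j}=U(\fa)_{\le j}v$. Then $\gr F$ is a graded module generated by the class of $v$. We write $\ch_q$ for graded characters. An inequality between graded characters refers to their coefficients on the $q^j\ch V(\la)$.

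Points $z_1,\dots,z_p\in\C^*$ are \emph{admissible} if $z_k\ne z_l$ and $z_k\neq\tau z_l$ for $k\ne l$. Let $A(\kappa,z)$ be the $\gl_n[t]$-module $S_\kappa E_+$ evaluated at $z$. The module
\[
F_A=A(\nu^{(1)},z_1)\otimes\dots\otimes A(\nu^{(p)},z_p)
\]
is generated by the tensor product $v$ of the highest weight vectors. We let $X^\varnothing_{\kappa,\bn}(q)$ be the graded multiplicity of $S_\kappa E_+$ in $\gr F_A$, computed with $\deg t=1$. The points are fixed and are omitted from the notation.

\section{Modules generated by their type $A$ part}

Regard a $\gl_n[t]$-module $M$ as a $\fq$-module through $\fq\to\gl_n[t]$. We say that an $\fa$-module $F$ is \emph{generated by $M$} if it is generated by the image of a given $\fq$-linear map $M\to F$. For graded modules we require this map to be homogeneous, with $\deg t=d$.

\subsection{An upper bound}

\begin{lemma}\label{L:kill}
Let $F$ be finite-dimensional and generated by $M=A(\kappa,z)$, where $\ell(\kappa)\le n-2$ and $z\in\C$. Put $g=t-z$. For all $h\in\C[t]$, the image of $M$ is killed by
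\[
\langle E_-,E_0;g(\tau t)h\rangle\qquad\text{and}\qquad\langle E_-,E_-;g(t)g(\tau t)h\rangle.
\]
In particular the ideal $g(t)g(\tau t)\fa$ kills $F$.
\end{lemma}

\begin{proof}
Let $v\in F$ be the image of the highest weight vector of $M$. Let $\fa'$ be spanned by the $\langle u,w;h\rangle$ with $u,w$ in the span of $E_0$, $e_{\pm(n-1)}$ and $e_{\pm n}$. Since $\kappa_{n-1}=\kappa_n=0$, the subalgebra $\fa'\cap\fq$ kills $v$. So $U(\fa')v$ is the sum of $\C v$ and of weight spaces of negative level for $\fg_0\cap\fa'$. This algebra has type $B_2$, $C_2$ or $D_2$, and its Weyl group contains $-1$. Hence there are no such weight spaces, and $\fa'v=0$.

The annihilator of $v$ is therefore a subalgebra containing $\fa'$ and $g\,\gl_n[t]$. By \eqref{E:br}, bracketing $\langle e_{-n},w;h\rangle$ with $E_{ni}g$ shows that it contains $\langle e_{-i},w;g(\tau t)h\rangle$ for $w\in E_0$. For $i\le n-2$, bracket $\langle e_{-n},e_{-(n-1)};h\rangle$ with $E_{ni}g$ and then with $E_{n-1,j}g$. This gives $\langle e_{-i},e_{-j};g(t)g(\tau t)h\rangle$. The case $j\le n-2$ follows by symmetry, and for $i,j\ge n-1$ this element lies in $\fa'$.

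The two subspaces in the statement are $\gl_n$-stable, so they kill $U(\gl_n)v$. Thus the ideal $g(t)g(\tau t)\fa$ kills a generating subspace of $F$, and hence $F$.
\end{proof}

\begin{proposition}\label{P:bound}
Let $M$ be a finite-dimensional graded $\gl_n[t]$-module with $\ch_qM=\sum_\kappa m_\kappa(q)\ch S_\kappa E_+$, where $\ell(\kappa)\le n-2$ throughout. Let $F$ be a finite-dimensional graded $\fa$-module generated by $M$. Then
\[
\ch_qF\le\sum_\kappa m_\kappa(q)\chi^\di_\kappa(q).
\]
If equality holds and $m_\kappa\ne0$, then some module generated by $A(\kappa,0)$ has graded character $\chi^\di_\kappa(q)$.
\end{proposition}

\begin{proof}
The factors of a graded composition series of $M$ are shifts of modules $A(\kappa,0)$. The submodules of $F$ generated by its terms filter $F$, and each quotient is generated by the corresponding factor. So both assertions follow once the inequality is known for $M=A(\kappa,0)$.

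Write $\fa^-=\mathfrak n^-\oplus\mathfrak m\oplus\mathfrak k$. Here $\mathfrak n^-=\fa^-\cap\fg_0$, the space $\mathfrak k$ is spanned by the elements of Lemma \ref{L:kill} for $z=0$, and $\mathfrak m$ is spanned by $\langle E_-,E_-;t\rangle$ and the elements of degree $1$ of $\langle E_-,E_0;1\rangle$. As a $\gl_n$-module, $\mathfrak m$ is $\Lambda^2E_-$, $S^2E_-$ or $E_-\oplus\Lambda^2E_-$ for $\di=(1,1),(2),(1)$. By \eqref{E:Lit}, $\Sym\mathfrak m=\bigoplus_{\delta\in\Pa^\di}S_\delta E_-$, with $S_\delta E_-$ in degree $|\delta|/|\di|$.

Since $F=U(\fa^-)M$ and $\mathfrak kM=0$, the PBW theorem makes $F/\mathfrak n^-F$ a graded $\gl_n$-quotient of $\Sym\mathfrak m\otimes S_\kappa E_+$. Each copy of $V(\la)$ in $F$ contributes to $F/\mathfrak n^-F$ the irreducible $\gl_n$-module of highest weight $\la$. Such a $\la$ has $\la_i\le\kappa_i$ for all $i$. Being $\fg_0$-dominant with $\la_{n-1}\le0$, it is a partition. Finally, $S_\la E_+$ occurs $c^\kappa_{\la\delta}$ times in $S_\delta E_-\otimes S_\kappa E_+$.
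\end{proof}

If a finite-dimensional module $F$ is generated by $A(\kappa,z)$, then $\gr F$ is generated by $A(\kappa,0)$, so $\ch F\le\chi^\di_\kappa(1)$. The finite-dimensional quotients of $U(\fa)\otimes_{U(\fq)}A(\kappa,z)$ thus have bounded dimension. Hence one of them maps onto all the others.

\begin{definition}
For $\ell(\kappa)\le n-2$, we denote by $W(\kappa,z)$ the largest finite-dimensional $\fa$-module generated by $A(\kappa,z)$.
\end{definition}

\subsection{Attaining the bound}
Let $z_1,\dots,z_p$ be admissible, and let $F_k$ be finite-dimensional and generated by $A(\nu^{(k)},z_k)$. The polynomials $p_k=(t-z_k)(\tau t-z_k)$ are invariant under $t\mapsto\tau t$ and pairwise coprime. So $\fa\to\prod_k\fa/p_k\fa$ is onto. By Lemma \ref{L:kill}, $F=F_1\otimes\dots\otimes F_p$ is then generated by the vector $v\in F_A$, and we use $v$ to filter $F$.

\begin{lemma}\label{L:count}
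Suppose that $\sum_k\ell(\nu^{(k)})\le n-2$ and that $\ch F_k=\chi^\di_{\nu^{(k)}}(1)$ for all $k$. Then $\gr F$ is generated by $\gr F_A$, and
\[
\ch_q\gr F=\sum_\kappa X^\varnothing_{\kappa,\bn}(q^d)\,\chi^\di_\kappa(q).
\]
\end{lemma}

\begin{proof}
The $\fq$-linear map $F_A\to F$ sends the $j$-th step of the filtration of $F_A$ into $F_{\le dj}$. It induces a $\fq$-linear map $\gr F_A\to\gr F$ whose image contains the generator. The constituents of $F_A$ have at most $n-2$ rows, so Proposition \ref{P:bound} gives the inequality $\le$. At $q=1$ the two sides agree, by Lemma \ref{L:mult}. Hence they agree coefficient by coefficient.
\end{proof}

\begin{proposition}\label{P:W}
For $z\ne0$ and $\ell(\kappa)\le n-2$ we have $\ch W(\kappa,z)=\chi^\di_\kappa(1)$.
\end{proposition}

\begin{proof}
It suffices to exhibit a module with this character that is generated by $A(\kappa,z)$.

If $\tau=-1$, evaluation at $z$ maps $\fa$ onto $\gl(E)$. By \eqref{E:res} the irreducible module $S_\kappa E$ will do.

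Let the type be untwisted, and first let $\kappa=(r)$ be a row. In types $B_n^{(1)}$ and $D_n^{(1)}$ take $V(\kappa)$ evaluated at $z$. In type $C_n^{(1)}$ take $\bigoplus_{j\ge0}S^{r-2j}E$, with $a(t)$ acting by $a(z)+\partial_{a'(z)}$. Here $\partial_y$ is contraction with $y\in\mathfrak{sp}(E)=S^2E$, and these contractions commute with each other. For general $\kappa$, apply Lemma \ref{L:count} to the rows of $\kappa$. As $S_\kappa E_+$ occurs in the resulting $F_A$, the last assertion of Proposition \ref{P:bound} gives a suitable module at the point $0$. Translating $t$ moves it to $z$.

In type $D_{n+1}^{(2)}$, choose a square root of $t$ modulo $(t-z)^2$. It identifies $\fa/(t-z)^2\fa$ with $\mathfrak{so}_{2n+2}[t]/(t-z)^2$, compatibly with $\gl_n[t]$. By Lemma \ref{L:kill}, the module $W(\kappa,z)$ of type $D_{n+1}^{(1)}$ becomes an $\fa$-module generated by $A(\kappa,z)$. Restriction from $\mathfrak{so}_{2n+2}$ to $\mathfrak{so}_{2n+1}$ removes horizontal strips. By \eqref{E:Lit} this turns $\chi^{(1,1)}_\kappa(1)$ into $\chi^{(1)}_\kappa(1)$.
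\end{proof}

For untwisted types this recovers the character formula for minimal affinizations of \cite{CG,Na,Sam}.

\section{The Howe dual side}\label{S:dual}

In this section $\di\in\{(1,1),(2)\}$. Thus $J$ is constant and $d=1$. Let $G_0$ be its isometry group, $Sp(E)$ or $O(E)$.

\subsection{Line bundles}
Let $Y=\C^{2m}$ carry a nondegenerate $\epsilon$-symmetric form. Let $G=Sp(Y)$ or $O(Y)$ be its isometry group, with identity component $G^\circ$, Lie algebra $\fg$, Weyl group $W_G$ of type $C_m$ or $D_m$, and Weyl vector $\rho$. Fix a basis $y_1,\dots,y_{2m}$ with antidiagonal Gram matrix. Put $Y_i=\langle y_1,\dots,y_i\rangle$, and let $B$ be the stabilizer of this flag.

The line bundles $\LL(\gamma)$ on $G^\circ/B$ are normalized by $\LL(\ve_i)=(Y_i/Y_{i-1})^*$, and spin weights are allowed. For dominant $\gamma$, the space of sections is the irreducible $\fg$-module $V^G(\gamma)$. We have $\ve_{2m+1-i}=-\ve_i$, so the weights $\om_j=\ve_1+\dots+\ve_j$ satisfy $\om_j=\om_{2m-j}$ and $\om_0=0$.

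Let $\fp=\{x\in\End Y\mid x^*=\tau x\}$. We identify $x$ with the form $\beta(y,y')=(y,xy')$, which is symmetric for $\di=(1,1)$ and alternating for $\di=(2)$. Write $\beta_{ij}=\beta(y_i,y_j)$.

A \emph{shape} is a self-conjugate Young diagram $\eta$ in the $2m\times2m$ square that contains $\eta^0=\{(i,j)\mid i+j\le2m+1\}$ and does not contain $(m+1,m+1)$. Put
\[
\fu_\eta=\{x\in\fp\mid\beta_{ij}=0\text{ for }(i,j)\in\eta\},\qquad\ZZ_\eta=G^\circ\times_B\fu_\eta.
\]
Set $r=\epsilon+1$ if $\di=(1,1)$, and $r=\epsilon$ if $\di=(2)$.

\begin{proposition}\label{P:van}
Let $\eta$ be a shape and $\mu$ a dominant weight with $\mu_m>r$.
\begin{enumerate}
\item $H^i(\ZZ_\eta,\LL(\mu))=0$ for $i>0$.
\item The restriction $H^0(\ZZ_{\eta^0},\LL(\mu))\to H^0(\ZZ_\eta,\LL(\mu))$ is onto.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{A:van}.

\begin{proposition}\label{P:gen}
Under the same hypotheses, $\Gamma=H^0(\ZZ_\eta,\LL(\mu))$ is generated over $\C[\fp]$ by its degree zero part $V^G(\mu)$.
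\end{proposition}

\begin{proof}
By Proposition \ref{P:van}(2) we may take $\eta=\eta^0$. Let $\Phi^+$ and $\rho_C$ be the positive roots and the Weyl vector of type $C_m$. The weights of $\fu_\eta^*$ lie in $\Phi^+$. The nonzero weights of $\fu_\eta^\perp\subset\fp^*$ are simple and lie in $-\Phi^+$.

By Proposition \ref{P:van}(1) and the Koszul complex \cite[Theorem 5.1.2]{We}, every constituent $V^G(\gamma)$ of $\Gamma/\fp^*\Gamma$ occurs in some $H^j(G^\circ/B,\Lambda^j\fu_\eta^\perp\otimes\LL(\mu))$. By Bott's theorem, $\gamma+\rho$ is then $W_G$-conjugate to $\mu+\rho-\sum_{\alpha\in I}\alpha$ for a subset $I\subset\Phi^+$.

The vector $\rho_C-\sum_{\alpha\in I}\alpha$ lies in the convex hull of the type $C_m$ orbit of $\rho_C$. The vector $\mu+\rho-\rho_C$ is dominant for $C_m$, because it is $\mu$ if $\epsilon=-1$ and $\mu-\om_m$ if $\epsilon=1$. So $\gamma+\rho$ lies in the convex hull of the type $C_m$ orbit of $\mu+\rho$. In particular $(\gamma,\rho_C)\le(\mu,\rho_C)$.

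On the other hand, by Frobenius reciprocity, a constituent $V^G(\gamma)$ of $\Gamma$ in positive degree has a weight equal to $\mu$ plus a nonempty sum of elements of $\Phi^+$. So $(\gamma,\rho_C)>(\mu,\rho_C)$. Hence $\Gamma/\fp^*\Gamma$ is concentrated in degree zero.
\end{proof}

\subsection{From line bundles to current algebra modules}
The space $E\otimes Y$ is orthogonal. Let $S=\Lambda(E\otimes Y/Y_m)$ be its spin module, so that $\End S$ is its Clifford algebra. For a partition $\la$ with $\la_1\le m$ put
\[
\widehat\la=\bigl(\tfrac N2-\la'_m,\dots,\tfrac N2-\la'_1\bigr).
\]
Skew Howe duality \cite[\S3.8]{Ho} is the decomposition
\begin{equation}\label{E:Howe}
S=\bigoplus_\la V^{G_0}(\la)\otimes V^G(\widehat\la)^*
\end{equation}
under $G_0\times\fg$. The sum runs over the $\la$ with $\la_1\le m$ that label irreducible $G_0$-modules: $\ell(\la)\le n$ for $Sp(E)$, and $\la'_1+\la'_2\le N$ for $O(E)$.

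For $a=\sum a_kt^k\in\fa$ and $x\in\fp$, the operator $a(x)=\sum a_k\otimes x^k$ lies in $\mathfrak{so}(E\otimes Y)$, so it acts on $S$. This defines a Lie algebra homomorphism
\[
\fa\to\mathcal C^G,\qquad \mathcal C=\End S\otimes\C[\fp].
\]
By the first fundamental theorem for $G$ \cite{Ho}, the algebra $\mathcal C^G$ is generated by the image of $\fa$ and the functions $\operatorname{tr}x^k$. Indeed, filter $\End S$ so that its associated graded algebra is $\Lambda(E\otimes Y)$. An invariant of $x$ and of $N$ anticommuting vectors $\psi_i\in Y$ is a polynomial in the traces and the contractions $(\psi_i,x^k\psi_j)$. These contractions are the symbols of the elements of $\fa$.

Fix a partition $\nu$ with $\nu_1=m$ and $\ell(\nu)\le n-2$, and require $\ell(\nu)\le n-3$ in type $D_n^{(1)}$. Then $\mu=\widehat\nu$ is dominant and $\mu_m>\max(r,0)$. Let $\C_\mu$ be the fibre of $\LL(\mu)$ at the base point. For a $B$-stable affine subspace $Z\subset\fp$, let $T(Z)$ be the space of $B$-equivariant polynomial maps $Z\to S\otimes\C_\mu$. The algebra $\fa$ acts on it pointwise. By Frobenius reciprocity,
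\begin{equation}\label{E:T}
T(\fu_\eta)=\bigl(S\otimes H^0(\ZZ_\eta,\LL(\mu))\bigr)^{\fg}.
\end{equation}

\begin{proposition}\label{P:cyc}
For every shape $\eta$, the graded $\fa$-module $T(\fu_\eta)$ is generated by its degree zero part, which is $V(\nu)$.
\end{proposition}

\begin{proof}
By \eqref{E:Howe} the degree zero part is $V^{G_0}(\nu)$, which stays irreducible under $\fg_0$. A nonzero vector $v_0$ in it is an injection $V^G(\mu)^*\to S$, so $(\End S)v_0=S\otimes V^G(\mu)$. By Proposition \ref{P:gen}, every $u\in T(\fu_\eta)$ equals $cv_0$ for some $c\in\mathcal C$. Averaging, we may assume that $c$ is $G^\circ$-invariant.

Suppose $G=O(Y)$, and let $\sigma\in G$ be a reflection. Let $\pi\in\End S$ be the projection onto the $V^G(\mu)^*$-isotypic component. Since $\mu_m\ne0$, the element $\sigma(\pi)$ projects onto a different isotypic component, so it kills $v_0$. We may therefore replace $c$ by $c\pi+\sigma(c\pi)$.

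In all cases $u\in\mathcal C^Gv_0$. The traces vanish on $\fu_\eta$, so $u\in U(\fa)v_0$.
\end{proof}

\section{Main results}

Fix admissible points $z_1,\dots,z_p$ and a sequence $\bn=(\nu^{(1)},\dots,\nu^{(p)})$ of nonempty partitions, each with at most $n-2$ rows. Put $|\bn|=\sum_k|\nu^{(k)}|$ and
\[
F=W(\nu^{(1)},z_1)\otimes\dots\otimes W(\nu^{(p)},z_p).
\]
Let $X^\di_{\la,\bn}(q)$ be the graded multiplicity of $V(\la)$ in the fusion product $\gr F$.

\subsection{The decomposition for arbitrary partitions}

\begin{theorem}\label{T:dec}
Let $\fa$ be of any of the listed types, of kind $\di$, and suppose that $\sum_k\ell(\nu^{(k)})\le n-2$. Then the highest weights occurring in $F$ are partitions, and for every partition $\la$
\[
X^\di_{\la,\bn}(q)=q^{\frac{|\bn|-|\la|}{|\di|}}\sum_\kappa\sum_{\delta\in\Pa^\di}c^\kappa_{\la\delta}\,X^\varnothing_{\kappa,\bn}\bigl(q^{2/|\di|}\bigr).
\]
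Moreover, $\gr F$ is generated by $\gr F_A$, and every finite-dimensional graded $\fa$-module generated by $\gr F_A$ is a quotient of $\gr F$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:W}, Lemma \ref{L:count} applies to $F$. Extract the coefficient of $\ch V(\la)$, noting that $|\delta|=|\bn|-|\la|$ in every nonzero term. This gives the formula.

Let $F'$ be another finite-dimensional graded module generated by $\gr F_A$. The submodule of $\gr F\oplus F'$ generated by the diagonal image of $\gr F_A$ maps onto both summands. By Proposition \ref{P:bound} its dimension is at most $\dim\gr F$. So it is isomorphic to $\gr F$.
\end{proof}

The two sides of the formula are computed at the same points $z_k$. We do not assume that either side is independent of them.

\begin{example}
Let $\bn=((2,1),(1))$. The type $A$ multiplicities of $(3,1)$, $(2,2)$ and $(2,1,1)$ are $1$, $q$ and $q$. For $\di=(1,1)$ and $n\ge5$, these three weights keep their multiplicities, and the remaining ones are
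\[
X^\di_{(2),\bn}=q+q^2,\qquad X^\di_{(1,1),\bn}=2q^2,\qquad X^\di_{\varnothing,\bn}=q^3.
\]
\end{example}

\subsection{Parabolic Lusztig $q$-analogues in small rank}
Call $\bn$ \emph{ordered} if, for every $k$, each column of $\nu^{(k)}$ is at least as long as each column of $\nu^{(k+1)}$. Every sequence of rectangles can be rearranged so as to be ordered. Put $\nu=\sum_k\nu^{(k)}$, $s_k=\nu^{(k)}_1$ and $m=\sum_ks_k$.

Let $\di\in\{(1,1),(2)\}$, and use the notation of Section \ref{S:dual}. Cut $\{1,\dots,m\}$ into consecutive intervals of sizes $s_p,\dots,s_1$. Let $\Psi$ consist of
\begin{itemize}
\item the weights $\ve_i-\ve_j$, for $i<j$ in different intervals;
\item the weights $\ve_i+\ve_j$, for $i\le j\le m$ if $\di=(1,1)$ and for $i<j\le m$ if $\di=(2)$.
\end{itemize}
Define
\[
\prod_{\alpha\in\Psi}\frac1{1-qe^\alpha}=\sum_\gamma\Pa_q(\gamma)e^\gamma,\qquad
K_{\gamma,\mu}(q)=\sum_{w\in W_G}(-1)^{\ell(w)}\Pa_q\bigl(w(\gamma+\rho)-\mu-\rho\bigr).
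\]
For $\tau=-1$ we have $\fp=\fg$. Then $K_{\gamma,\mu}(q)$ is the parabolic Lusztig $q$-analogue of \cite[\S10.2]{LOS} for $Sp_{2m}$ or $SO_{2m}$, with Levi subgroup $GL_{s_p}\times\dots\times GL_{s_1}$. For $\tau=1$ it is the corresponding polynomial for the symmetric pair $(GL(Y),G)$.

\begin{theorem}\label{T:XK}
Let $\fa$ be of kind $(1,1)$ or $(2)$, and let $\bn$ be ordered. Suppose that each $\nu^{(k)}$ has at most $n-2$ rows, and at most $n-3$ rows in type $D_n^{(1)}$. Then
\[
\ch_q\gr F=\sum_\la K_{\widehat\la,\widehat\nu}(q)\,\ch V^{G_0}(\la),
\]
where $\la$ runs over the partitions in \eqref{E:Howe}. In particular $\ch_q\gr F$ does not depend on the points $z_k$.
\end{theorem}

\begin{proof}
The intervals define a partial isotropic flag ending with $Y_m$, which we complete by orthogonals. Let $\fu$ be the space of $x\in\fp$ that send each member of this flag into the preceding one. Then $\fu=\fu_\eta$ for a shape $\eta$, and $\fu^*$ has weights $\Psi$. By Bott's theorem and Proposition \ref{P:van}(1), the graded multiplicity of $V^G(\gamma)$ in $H^0(\ZZ_\eta,\LL(\widehat\nu))$ is $K_{\gamma,\widehat\nu}(q)$. By \eqref{E:Howe} and \eqref{E:T}, the right side of the theorem is therefore $\ch_qT(\fu)$. We show that $\gr F\cong T(\fu)$.

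Let $Y^{(k)}$ be spanned by the $y_i$ and $y_{2m+1-i}$ with $i$ in the interval of size $s_k$. Let $z\in\fp$ be the diagonal matrix acting on $Y^{(k)}$ by $\tau z_k$ on the first set of vectors and by $z_k$ on the second. The affine space $z+\fu$ is $B$-stable.

\emph{Step 1: the filtration.} Filter $T(z+\fu)$ by the degree of polynomial maps. Taking leading terms embeds the associated graded $\fa$-module into $T(\fu)$, and this embedding is bijective in degree zero. By Proposition \ref{P:cyc} it is onto. So $T(z+\fu)$ is generated by a highest weight vector of its degree zero part $V(\nu)$. The degree filtration is the filtration defined by this vector, and $\gr T(z+\fu)\cong T(\fu)$.

\emph{Step 2: one factor.} Let $p=1$. The space $E_+$ is isotropic, so the constant maps in $T(z+\fu)$ with values in $\Lambda(E_+\otimes Y/Y_m)\otimes\C_\mu$ form a copy of $S_\nu E_+$. It contains the generator found in Step 1.

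For $x\in z+\fu$, the operator $a(x)$ acts on $S$ as the sum of three terms: the derivation induced by $a(z_1)$, the scalar $-\frac m2\operatorname{tr}a(z_1)$, and a double contraction. If $a\in\fq$, then $a$ preserves $E_+$, so the contraction kills $\Lambda(E_+\otimes Y/Y_m)$. Hence, after a twist by a character of $\fa$, the module $T(z+\fu)$ is generated by $A(\nu,z_1)$.

By \eqref{E:Lit}, $\C[\fu]=\bigoplus_{\delta\in\Pa^\di}S_{\delta'}(Y/Y_m)$. Tensor this with the irreducible $GL_m$-module of highest weight $\widehat\nu$. Every resulting highest weight is entrywise at least $\widehat\nu$, hence dominant for $G$. So $K_{\widehat\la,\widehat\nu}(1)=\sum_{\delta\in\Pa^\di}c^\nu_{\la\delta}$. Thus $T(z+\fu)$ has character $\chi^\di_\nu(1)$, and up to the twist it is $W(\nu,z_1)$.

\emph{Step 3: several factors.} An element $x\in z+\fu$ preserves the flag $Y_\bullet$ and has the same diagonal entries as $z$. The sets $\{z_k,\tau z_k\}$ are disjoint. So the corresponding sums of generalized eigenspaces of $x$ give an orthogonal decomposition of $Y$, which is compatible with the flag and has the same position relative to it as $\bigoplus Y^{(k)}$. Some element of $B$ carries one decomposition to the other. It is unique up to the subgroup $B'\subset B$ preserving all the $Y^{(k)}$. Hence
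\[
z+\fu\cong B\times_{B'}Z',
\]
where $Z'$ consists of the elements of $z+\fu$ preserving all the $Y^{(k)}$.

The data $B'$, $Z'$, $S$ and $\C_\mu$ are the products of the corresponding data for the single factors $(\nu^{(k)},z_k)$. For $\C_\mu$ this uses that $\bn$ is ordered. By restriction to $Z'$ and Step 2, $T(z+\fu)$ is isomorphic to $F$ up to a twist by a character of $\fa$. The twist is trivial on $\fg_0$ and does not change the filtration. The weight $\nu$ has multiplicity one in $F$, so the generator of Step 1 is proportional to $v$. Step 1 now gives $\gr F\cong T(\fu)$.
\end{proof}

\appendix
\section{Proofs for Section \ref{S:dual}}\label{A:van}

We prove Proposition \ref{P:van}. Call a cell $(i,j)$ with $i\le j$ \emph{free} if it is not in $\eta$. The free diagonal cells are those with $i>m$.

If $\beta$ is symmetric, put $\widetilde\fu=\fu_\eta$. If $\beta$ is alternating, put $\widetilde\fu=\fu_\eta\oplus(Y/Y_m)^*$. We write $\xi$ for the second component, and attach the coordinate $\xi_i=\xi(y_i)$ to the cell $(i,i)$. In both cases the coordinates of $\widetilde\fu$ are indexed by the free cells.

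Let $\ZZ=G^\circ\times_B\widetilde\fu$. It is smooth and projective over an affine space. The cohomology of $\LL(\gamma)$ on $\ZZ_\eta$ is the direct summand of degree zero in $\xi$ of its cohomology on $\ZZ$. So it suffices to prove vanishing statements on $\ZZ$.

\subsection{Blocks}
Fix $c$ with $1\le c\le2m-1$. A \emph{node} is a cell $(a,b)\in\eta$ with $a+b=2m+c$ and $a\le b$. It satisfies $c\le a\le m<b$ and $\beta(Y_a,Y_b)=0$. Order the nodes by increasing $a$, and choose a surjection $w:Y\to\C^c$. We define sections $f$ of line bundles $\LL(\gamma_f)$ on $\ZZ$, called \emph{blocks}.

\begin{enumerate}
\item For the first node $(a,b)$, take the determinant of the map $Y_a\to\C^c\oplus(Y/Y_b)^*$ given by $w$ and $\beta$. Here $\gamma_f=\om_a-\om_b$.
\item For consecutive nodes $(a,b)$ and $(a',b')$, take the determinant of the pairing $\beta$ on $Y_{a'}/Y_a\times Y_b/Y_{b'}$. Here $\gamma_f=\om_{a'}-\om_a+\om_b-\om_{b'}$. We omit this block when $a'=a+1$ and $(a',b)\in\eta$.
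\item For the last node $(a,b)$, consider $\beta$ on $Y_b/Y_a$. If $\beta$ is symmetric, take its determinant, with $\gamma_f=2(\om_b-\om_a)$. If $\beta$ is alternating, take its Pfaffian, bordered by $\xi$ when $b-a$ is odd, with $\gamma_f=\om_b-\om_a$.
\item If there is no node, do as in (3) with the fixed space $\ker w$ in place of $Y_b/Y_a$. Here $\gamma_f=0$.
\end{enumerate}

Put $e_f=\frac12$ for the symmetric determinants in (3) and (4), and $e_f=1$ otherwise. Put $[f]=e_f\gamma_f$. As $w$ varies, each block spans a $G^\circ$-stable linear system.

Let $f^\circ$ be the polynomial on $\widetilde\fu$ obtained from $f$ at the base point, with $w=(y_1^*,\dots,y_c^*)$. Up to sign it is a minor or a Pfaffian on consecutive rows and columns. Its antidiagonal lies on the line $i+j=2m+c+1$ and consists of free cells, up to transposition. The antidiagonals of the blocks partition the free cells on that line.

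\begin{lemma}\label{L:sum}
Summing over the blocks for all $c$, we have $\sum_f[f]=-K_\ZZ+r\om_m$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $\ve_i+\ve_j$ over the free cells with $i<j$. The blocks for a given $c$ contribute $\om_c$, together with $\ve_i+\ve_j$ for each free cell with $i<j$ on their line and $\ve_i$ for a diagonal one. Since $\sum_{i>m}\ve_i=-\om_m$ and $\sum_{c=1}^{2m-1}\om_c=2\rho+\epsilon\om_m$, we get
\[
\sum_f[f]=2\rho+\Sigma+(\epsilon-1)\om_m.
\]
On the other hand, $-K_\ZZ$ equals $2\rho+\Sigma-2\om_m$ in the symmetric case and $2\rho+\Sigma-\om_m$ in the alternating case.
\end{proof}

Call a weight \emph{positive} if it is a combination of $\om_1,\dots,\om_m$ with positive real coefficients. A positive weight is strictly dominant, hence ample on $\ZZ$.

\begin{lemma}\label{L:crit}
Suppose that $\gamma-r\om_m+\sum_ft_f[f]$ is positive for some $t_f\in[0,1]$. Then $H^i(\ZZ,\LL(\gamma))=0$ for $i>0$.
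\end{lemma}

\begin{proof}
We may assume that the $t_f$ are rational and nonzero. Put $c_f=(1-t_f)e_f$, and let $\mathfrak b_f$ be the base ideal of the linear system of $f$. We claim that the multiplier ideal of $\prod_f\mathfrak b_f^{c_f}$ is trivial.

Its zero locus is closed and is stable under $G^\circ$ and under dilation of the fibres. So it suffices to check the claim at the origin of the fibre $\widetilde\fu$ over the base point. Near that point $\ZZ$ is the product of $\widetilde\fu$ and a unipotent subgroup of $G^\circ$. By invariance $\mathfrak b_f$ is pulled back from $\widetilde\fu$, and it contains $f^\circ$.

Give $\beta_{ij}$ the weight $(i+j)^2$ and $\xi_i$ the weight $2i^2$. A term of $f^\circ$ corresponds to a bijection $\pi$ from rows to columns. For a Pfaffian, $\pi$ is an involution, and a fixed point $i$ stands for $\xi_i$. The weight of the term is $\sum_i(i+\pi(i))^2$, or half of this for a Pfaffian. Since $\sum_i(i+\pi(i))$ does not depend on $\pi$, the antidiagonal term is the unique term of least weight.

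Thus a one-parameter subgroup degenerates $\prod_f(f^\circ)^{c_f}$ to a monomial. Each coordinate occurs in the antidiagonal term of exactly one block $f$, with exponent at most $1/e_f$. So all exponents of the monomial are less than $1$. The claim follows from the semicontinuity of log canonical thresholds \cite[\S9.5]{Laz}.

General members of the linear systems now give a klt $\mathbb Q$-divisor $\Delta$ of class $\sum_f(1-t_f)[f]$ \cite[\S9.2]{Laz}. By Lemma \ref{L:sum},
\[
\gamma-K_\ZZ-\Delta=\gamma-r\om_m+\sum_ft_f[f],
\]
which is ample. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:van}}
The weight $\mu-r\om_m$ has nonnegative coefficients on $\om_1,\dots,\om_m$, and its coefficient on $\om_m$ is positive. Let $\eta_k$ be the length of row $k$ of $\eta$, so that $\eta_k\ge2m+1-k$.

For $1\le k\le m$, the cell $(k,\eta_k)$ is a node. Let $f_k$ be the block of type (1) or (2) that ends at it. This block is not omitted, since $(k,\eta_k+1)\notin\eta$. Recall that $\om_{\eta_k}=\om_{2m-\eta_k}$ and $2m-\eta_k<k$. So $[f_k]$ contains $+\om_k$, and its negative terms are of the form $-\om_l$ with $l<k$. For small $t>0$ the weight $\sum_{k\le m}t^k[f_k]$ is therefore positive. Lemma \ref{L:crit} gives assertion (1).

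For assertion (2), note that every shape is reached from $\eta^0$ through a chain of shapes, each obtained from the previous one by adding a pair of cells $(i,j)$ and $(j,i)$ with $i\le m<j$. Suppose such a pair is added to $\eta$. Then $(i-1,j)$ and $(i,j-1)$ are consecutive nodes of $\eta$, so $D=\beta_{ij}$ is a block. Its zero locus in $\ZZ_\eta$ is the variety of the larger shape. It is thus enough to prove that $H^1(\ZZ,\LL(\mu-[D]))=0$. We apply Lemma \ref{L:crit} with $t_D=1$. It remains to make $\mu-r\om_m$ positive by adding small nonnegative multiples of blocks other than $D$.

The blocks $f_k$ with $k<i$ differ from $D$. For small $t$, the weight $\sum_{k<i}t^k[f_k]$ has nonnegative coefficients, and those on $\om_1,\dots,\om_{i-1}$ are positive.

For $m<s<j$, the cell $(\eta_s,s)$ is a node. Let $g_s$ be the block of type (2) or (3) that starts at it. This block is not omitted, since $(\eta_s+1,s)\notin\eta$, and it differs from $D$. The weight $[g_s]$ contains $+\om_s=+\om_{2m-s}$. Its negative terms are $-\om_{\eta_s}$ and, in type (2), $-\om_{b'}$ with $m<b'<s$. Both are of the form $-\om_l$ with $2m-s<l\le m$. So for small $t$ the weight
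\[
\om_m+\sum_{m<s<j}t^{s-m}[g_s]
\]
has nonnegative coefficients, and those on $\om_l$ with $2m-j<l\le m$ are positive.

Since $i+j\ge2m+2$, the two ranges of indices cover $1,\dots,m$. The sum of the two weights is therefore positive. Hence so is
\[
\mu-r\om_m+\theta\Bigl(\sum_{k<i}t^k[f_k]+\sum_{m<s<j}t^{s-m}[g_s]\Bigr)
\]
for $0<\theta\le\mu_m-r$. Taking $\theta$ small completes the proof. \qed

\end{document}
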